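\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}
\newcommand{\quot}{/\!\!/}
\newcommand{\fg}{{\mathfrak g}}\newcommand{\fh}{{\mathfrak h}}
\newcommand{\ft}{{\mathfrak t}}\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fl}{{\mathfrak l}}\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fu}{{\mathfrak u}}\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\cV}{{\mathcal V}}\newcommand{\cH}{{\mathcal H}}\newcommand{\cS}{{\mathcal S}}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\Q}{{\mathbb Q}}\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Spec}{Spec}
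\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Spin}{Spin}

\title{KW-sections for Vinberg's $\theta$-groups\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an almost simple, simply-connected group over an algebraically closed field of any characteristic $p$, with a $\Z/m\Z$-grading. We allow $p$ to divide $m$. We determine exactly when the associated $\theta$-group has a KW-section. One exists whenever $p\mid m$, and the exceptions form a short list with $p\le5$ and $m\le10$. In zero and good characteristic our proof of Popov's conjecture does not use the classification of gradings.
\end{abstract}

\section{Introduction}

Let $G$ be an almost simple, simply-connected group over an algebraically closed field $k$ of characteristic $p\geq0$. A \emph{grading of order $m$} is a homomorphism of group schemes $\theta:\mu_m\to\Aut G$. It gives a decomposition
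$$\fg=\bigoplus_{i\in\Z/m\Z}\fg(i).$$
If $p\nmid m$, the choice of a primitive $m$-th root of unity $\zeta$ identifies $\theta$ with an automorphism of $G$. The reductive group $H=G(0)=(G^\theta)^\circ$ acts on $V=\fg(1)$, with quotient $\pi:V\to V\quot H$. In characteristic zero, Vinberg \cite{vin} proved that $V\quot H$ is the quotient of a Cartan subspace $\fc\subset V$ by a finite reflection group $W_\fc$, the little Weyl group.

A \emph{KW-section} is an affine subspace $\fv\subset V$ such that $k[V]^H\to k[\fv]$ is an isomorphism. Popov \cite{pop} conjectured that one always exists in characteristic zero. Panyushev \cite{pan} proved this when $\theta$ is \emph{N-regular}, that is, when $V$ contains a regular nilpotent element. Levy treated the classical types \cite{L1} and then $G_2$, $F_4$ and $D_4$ for $p\neq2,3$ \cite{L2}. Reeder, Levy, Yu and Gross \cite{rlyg} completed type $E$. These proofs go case by case, and they concern characteristic zero or good characteristic not dividing $m$. For $m=1$, Adler, Fintzen and Varma \cite{afv} constructed sections whenever $p$ is not a torsion prime.

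We remove all restrictions on $p$ and $m$. Call $\theta$ \emph{obstructed} if, for some column of Table 1, the characteristic is $p$, the order $m$ divides $d$, and $G$ has a $\theta$-stable Levi subgroup $L$ (possibly $G$) such that $L'$ has the given type and $\theta|_{L'}$ is N-regular.

\begin{table}[h]\centering
\caption{Obstructed gradings}\medskip
\begin{tabular}{|c|cccccc|}\hline
$p$&2&2&2&3&3&5\\
type of $L'$&$B_5$, $D_5$&$E_6$&$E_8$&$F_4$, $E_6$&$E_8$&$E_8$\\
$d$&1&3&5&4&10&6\\\hline
\end{tabular}
\end{table}

\begin{theo}
A grading has a KW-section if and only if it is not obstructed.
\end{theo}

In particular there is a KW-section, and $k[V]^H$ is a polynomial ring, whenever $p\mid m$ or $p$ is not a torsion prime. Examples are the half-spin representation of $\Spin(16)$ in characteristic 2 and $\Lambda^3k^9$ in characteristic 3. Among the types considered in \cite{L2}, all gradings of $G_2$ and $D_4$ have KW-sections in every characteristic. In type $F_4$ the only exceptions are the N-regular gradings of order 1, 2 and 4 in characteristic 3.

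In Sect.~3 we treat zero and good characteristic without classifying gradings. The main step lifts arcs from $V\quot H$ to $V$. It is a graded analogue of the fact that bounded elements of a loop algebra lie in an Iwahori subalgebra \cite{kl}. In Sects.~4 and 5 we construct sections in bad characteristic, and here we do use the case-by-case results of \cite{L2,rlyg}. Our passage from characteristic zero to characteristic $p$ extends an argument given for $m=1$ in \cite{cr,afv}; Seshadri's theory was applied to $\theta$-groups in \cite{fr}. In Sect.~6 we prove non-existence, starting from Steinberg's observation \cite{sttor} that torsion primes produce disconnected centralizers. The theorem is Thm.~\ref{main}.

\medskip\noindent{\it Notation.}
We write $L'$ for the derived group of $L$, $W$ for the Weyl group, $\fh=\fg(0)$, and $h_\alpha=d\alpha^\vee(1)$. Gradings of reductive groups are defined as above. An automorphism of a root system is \emph{regular} if it has an eigenvector on which no root vanishes, and \emph{elliptic} if it has no non-zero fixed vector. Kac diagrams are written as in \cite{L2}.

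\section{Preparation}

We use the following results in characteristic zero. Here $r=\dim\fc$ is the rank of $\theta$.

\begin{lemma}\label{known}
(a) \cite{vin} The quotient $V\quot H=\fc/W_\fc$ is an affine space. All fibres of $\pi$ have dimension $\dim V-r$, and $\pi^{-1}(0)$ is a finite union of orbits.

(b) \cite{pan} If $e\in V$ is regular nilpotent, then $\pi$ is smooth at $e$ and $[\fh,e]$ has codimension $r$. If also $\theta$ is inner, the degrees of $W_\fc$ are the degrees of $W$ divisible by $m$.

(c) \cite[theorem on the Levi subgroup $L_\theta$]{rlyg} If $G$ is almost simple, $\theta$ is inner and $r>0$, then $\theta$ is induced by an element of a Levi subgroup $L$ on which it is N-regular, and restriction identifies the invariants of $V$ with those of $\fl(1)$.

(d) \cite[Cor.~14]{rlyg} If $\theta$ acts on a maximal torus as an elliptic regular element of order $n$, then $\theta$ is N-regular of order $n$.
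\end{lemma}

Now let $p>0$. Let $R$ be the ring of integers of a sufficiently large finite extension of the fraction field of the Witt vectors of $k$. Let $\varpi$ be a uniformizer and $K$ an algebraic closure of the fraction field.

Up to conjugacy, a grading is given by a pinned automorphism $\sigma$ of order prime to $p$ and a $\sigma$-fixed cocharacter of the adjoint torus. Conjugacy of such data does not depend on the field \cite{serre}, \cite[\S2]{rlyg}, \cite{ky}. So $(H,V)$ lifts to a split reductive group $\cH$ over $R$, with maximal torus $T_0=(T^\sigma)^\circ$, acting on a free module $\cV$. From now on $r$ and $W_\fc$ refer to the grading over $K$.

Put $A=R[\cV]^{\cH}$. By Seshadri \cite{ses}, $A$ is finitely generated, the map $V\quot H\to\Spec A/\varpi A$ is bijective, and closed $\cH$-stable subsets of $\cV$ have closed image in $\Spec A$. In particular $\dim V\quot H=r$. An \emph{integral section} is an affine subspace $e+\cS$, with $\cS$ a direct summand of $\cV$, such that $A\to R[e+\cS]$ is an isomorphism.

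\begin{lemma}\label{basic}
(a) If $\fv\subset V$ is an affine subspace of dimension $r$ and $k[V]^H\to k[\fv]$ is onto, then $\fv$ is a KW-section. In particular an integral section reduces to a KW-section.

(b) Let $A\to B$ be a homomorphism to a torsion-free $R$-algebra. If it is bijective over $K$ and injective modulo $\varpi$, it is bijective.

(c) Let $\mathcal E$ be a direct summand of $\cV$ stable under a Borel subgroup of $\cH$. If restriction of $A$ to $\mathcal E$ is injective over $K$, it is injective modulo $\varpi$.
\end{lemma}

\begin{proof}
In (a) we have a surjection between domains of equal dimension. For (b), let $b\in B$ and take $n$ minimal such that $\varpi^nb$ comes from some $a\in A$. If $n>0$ then $a\in\varpi A$, contradicting minimality.

In (c), the set $\cH\cdot\mathcal E$ is closed because the flag scheme is proper. Its image in $\Spec A$ is closed and dense, hence everything. An element of $A/\varpi A$ vanishing on $\mathcal E_k$ is therefore nilpotent. It is zero because $A/\varpi A\subset k[V]$.
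\end{proof}

\begin{lemma}\label{levi}
Let $\nu$ be a cocharacter of $T_0$ and $L=Z_G(\nu)$. If restriction identifies the invariants of $V$ and $\fl(1)$ over $K$, it does so over $R$. An integral section for $\fl(1)$ is then one for $V$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the sum of the non-negative weight spaces of $\nu$. On $\mathcal E$, invariants factor through the projection to $\fl(1)$. Apply Lemma \ref{basic}(c) and (b).
\end{proof}

We shall often use the following contraction principle.

\smallskip\noindent(C) \emph{A $\Gm$-equivariant morphism between vector spaces with positive weights is an isomorphism if it is \'etale at $0$, or if it is finite and the two spaces have the same weights.}\smallskip

The next facts are proved in \cite{L1} for odd $p$. We also need them for $p=2$.

\begin{lemma}\label{tame}
Suppose $p\nmid m$. Then $V$ contains the Jordan components of its elements, semisimple orbits are closed, and nilpotent elements are unstable. Hence $\pi(y)=\pi(y_s)$ for $y\in V$. Every Cartan subspace of $V$ has dimension $r$.
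\end{lemma}

\begin{proof}
The first assertion follows from uniqueness of the Jordan decomposition. If $x$ is semisimple, $G\cdot x$ is closed with tangent space $[\fg,x]$, and $[\fg,x]\cap V=[\fh,x]$. So all $H$-orbits in $G\cdot x\cap V$ are open, and hence closed.

If $x$ is nilpotent, its optimal parabolic \cite{kempf} is $\theta$-stable and has a $\theta$-stable maximal torus \cite[7.5]{stend}. The optimal cocharacter in that torus is fixed by $\theta$, so $x$ is $H$-unstable. Applying this in $Z_G(y_s)^\circ$ gives $\pi(y)=\pi(y_s)$.

Let $\fc$ be a Cartan subspace, with centralizer $\fm$. For general $x\in\fc$ we have $V=[\fh,x]\oplus\fm(1)$, so $H\times\fm(1)\to V$ is dominant and separable. Every $y\in\fm(1)$ has $y_s\in\fc$, so $\pi|_\fc$ is dominant. It is finite because $0$ is the only unstable vector of $\fc$.
\end{proof}

\begin{lemma}\label{lattice}
Let $z$ be an isometry of a root lattice $\Lambda$ whose characteristic polynomial is the $n$-th cyclotomic polynomial, where $(\Lambda,n,p)$ is one of
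$$(D_4,12,3),\quad(E_8,30,3),\quad(E_8,30,5),\quad(E_8,20,2),\quad(E_8,15,2).$$
Then no non-zero $\alpha\in\Lambda^*$ with $(\alpha,\alpha)\le2$ vanishes at an eigenvector of $z$ in $\Lambda\otimes k$.
\end{lemma}

\begin{proof}
Suppose $\alpha$ vanishes at an eigenvector with eigenvalue $\xi$. Then $\Z[z]\alpha$ has index at least $|\F_p(\xi)|$ in $\Lambda^*$. This number is $9$, $81$, $25$, $16$, $16$ respectively. Hadamard's inequality bounds the index by 8 for $D_4$ and by 16 for $E_8$. Equality for $E_8$ forces $\alpha,\ldots,z^7\alpha$ to be orthogonal. Then $z^8\alpha$ is longer than $\alpha$, since the cyclotomic polynomials for $n=15,20$ have more than two terms. This is absurd.
\end{proof}

\section{Lifting arcs and good characteristic}

In this section $G$ may be reductive.

\begin{lemma}\label{arc}
Let $\xi$ be a primitive $N$-th root of unity, $p\nmid N$, and put $t=s^N$. Suppose $z(s)\in sV[[s]]$ satisfies $g\cdot z(s)=z(\xi s)$ for some $g\in H$. Then there is $X(t)\in V[[t]]$ with $\pi(X)=\pi(z)$.
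\end{lemma}

\begin{proof}
The coefficients of $z$ are eigenvectors of $g$. So we may replace $g$ by its semisimple part, and then conjugate so that $g\in T_0$. Write $z=\sum s^jz_{j,\alpha}$ with $z_{j,\alpha}$ of $T_0$-weight $\alpha$. If $z_{j,\alpha}\ne0$ then $\alpha(g)=\xi^j$. As $\Q/\Z$ is divisible, there is $y\in X_*(T_0)\otimes\Q$ with $\langle\alpha,y\rangle\equiv j/N$ modulo $\Z$ for all these pairs.

No root of $G$ is trivial on $T_0$. A small general perturbation of $y$ in $X_*(T_0)\otimes{\mathbb R}$ therefore lies in an alcove of $G$. This alcove is $\sigma$-stable and has $y$ in its closure. Its closure contains exactly one point $\mu$ of the coroot lattice. So $\mu$ is $\sigma$-fixed, that is, $\mu\in X_*(T_0)$. Moreover $|\langle\alpha,\mu-y\rangle|\le1$ for all roots, and hence for all weights of $V$. Put
\begin{equation}\label{X}
X=\sum t^{\,j/N+\langle\alpha,\mu-y\rangle}z_{j,\alpha}.
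\end{equation}
The exponents are integers greater than $-1$. Finally, $X$ is $T_0$-conjugate to $z$ over an extension of $k((t))$.
\end{proof}

\begin{corollary}\label{smooth}
In characteristic zero, $\pi$ is smooth at some point of $\pi^{-1}(0)$.
\end{corollary}

\begin{proof}
Let $v\in V\quot H={\mathbb A}^r$. Since $\fc\to\fc/W_\fc$ is finite, the arc $tv$ lifts to some $z\in s\fc[[s]]$ with $s^N=t$. Then $z(\xi s)=w\cdot z(s)$ for some $w\in W_\fc$. Lemma \ref{arc} gives $X=x_0+tx_1+\cdots$ with $\pi(X)=tv$. Thus $\pi(x_0)=0$ and $v=d\pi_{x_0}(x_1)$.

The image of $d\pi_x$ depends only on the orbit of $x$. So ${\mathbb A}^r$ is the union of finitely many of these images, with $x\in\pi^{-1}(0)$, and one of them is the whole space.
\end{proof}

\begin{corollary}\label{rankone}
If $r=1$ and there is a non-zero homogeneous invariant of degree prime to $p$, then $V$ has a KW-section.
\end{corollary}

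\begin{proof}
The ring $k[V]^H$ is graded, normal and one-dimensional. So it is $k[f]$, and $N=\deg f$ is prime to $p$. Choose $x$ with closed orbit and $f(x)=1$. Then $\xi x\in H\cdot x$, so Lemma \ref{arc} applies to $z=sx$. Write (\ref{X}) as $\sum t^ix_i$. A monomial of $f$ has degree $N$ and weight zero, so the exponents of $t$ in its factors add up to 1. Hence $f(x_0+tx_1)=f(X)=t$, and $x_0+kx_1$ is a section.
\end{proof}

\begin{prop}\label{good}
Suppose $G'$ is simply-connected. If $p=0$ there is a KW-section. If $p$ is good there is an integral section, whether or not $p$ divides $m$.
\end{prop}

\begin{proof}
We treat $p>0$; for $p=0$ omit the reduction and lifting. Replace $H$ by its image in the adjoint group $G_{\rm ad}$. The nilpotent $G_{\rm ad}$-orbits in $\fg$ are finite in number and separable \cite[\S2]{jan} (for a factor $\SL_n$, use the action of ${\rm GL}_n$). For nilpotent $x\in V$ we have $[\Lie G_{\rm ad},x]\cap V=[\fh,x]$. By Richardson's tangent space argument, the null cone ${\mathcal N}\subset V$ is therefore a finite union of separable $H$-orbits. Each has codimension at least $r$ in $V$.

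By Cor.~\ref{smooth}, $\pi$ is generically smooth along some component $Z$ of the null cone over $K$. The closure of $Z$ in $\cV$ has special fibre of codimension $r$, contained in $\mathcal N$. So it contains an orbit $H\cdot\bar e$ of codimension $r$, which is open in $\mathcal N$.

As there are finitely many orbits in $\mathcal N$, each is stable under scaling. After conjugation there is thus a cocharacter $\lambda$ of $T_0$ for which $\bar e$ has weight $a>0$. Let $S$ be a $\lambda$-stable complement to $[\fh,\bar e]$ in $V$; it has dimension $r$. The action $t^a\lambda(t)^{-1}$ preserves $\bar e+S$ and gives positive weights to the invariants of positive degree. If $S^-\subset S$ is the sum of its non-positive weight spaces, then $\bar e+S^-\subset\mathcal N$. But $\bar e$ is isolated in $(\bar e+S)\cap\mathcal N$. So all weights on $S$ are positive.

Lift $\bar e$ and $S$ to $e$ and $\cS$, compatibly with $\lambda$. The map $\cH\times(e+\cS)\to\cV$ is smooth at $(1,\bar e)$. Hence $A/\varpi A\to k[\bar e+S]$ is injective. Also, the image of the smooth locus of this map is open, so it contains the generic point of $Z$. It follows that $\pi|_{e+\cS_K}$ is \'etale at some point of the null cone. That point is isolated in its fibre, so it is fixed by $\Gm$ and equals $e$. By (C), $e+\cS_K$ is a KW-section. Now apply Lemma \ref{basic}(b).
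\end{proof}

\section{N-regular gradings}

An N-regular grading is given by the data $(\sigma,\rho^\vee)$, and $V$ contains the sum $e$ of the simple root vectors. Let $\fg_j$ be the part of $\fg$ of height $j$. Put $\fu=\bigoplus_{j<0}\fg_j=\Lie U$ and $\fb=\ft\oplus\fu$. We let $\Gm$ act on $e+\fb$ with weight $1-j$ on $\fg_j$.

\begin{lemma}\label{kernel}
Let $G$ be almost simple and simply-connected. The kernel of $\ad e$ on $\fg_{-d}$, $d>0$, has dimension at most one. It is zero except possibly for the following $d$.

$p=2$: odd $d$ with $3\le d\le n$ in type $B_n$, or $3\le d\le n-1$ in type $D_n$; $d=3$ in types $G_2,F_4,E_6$; $d=3,5,9$ in type $E_7$; $d=3,5,9,15$ in type $E_8$.

$p=3$: $d=4$ in types $F_4,E_6,E_7$; $d=4,10$ in type $E_8$.

$p=5$: $d=6$ in type $E_8$.
\end{lemma}

\begin{proof}
The map $\fg_{-1}\to\ft$ is bijective. In the simply-laced case and for $d\ge2$, the map on $\fg_{-d}$ is, up to sign, the transpose of $\ad e:\fg_{d-1}\to\fg_d$. The elementary divisors of the latter are given in \cite[2.6]{spr}. The other types follow from the inclusions $B_n\subset D_{n+1}$, $C_n\subset A_{2n-1}$, $F_4\subset E_6$ and $G_2\subset D_4$, which preserve $e$ and heights.
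\end{proof}

\begin{prop}\label{nreg}
Let $G'$ be simply-connected and $\theta$ N-regular, with $\sigma$ of order $c$. Suppose that $m\nmid cd$ for every $d$ listed in Lemma \ref{kernel} for a simple factor of $G'$. Then there is an integral section.
\end{prop}

\begin{proof}
If $\fg_{-d}\cap\fh\ne0$ then $m\mid cd$. So $\ad e$ is injective on $\fu\cap\fh$ modulo $\varpi$, and its image has a graded complement $\cS$ in $\cV\cap\fb$ over $R$. Over $K$ we have $V=[\fh,e]\oplus\cS_K$. By Lemma \ref{known}(b) and (C), $e+\cS_K$ is a KW-section.

Over $k$, the map $(U\cap H)\times(e+\cS_k)\to e+(V\cap\fb)$ is \'etale at $(1,e)$. The orbit $T_0\cdot e$ is dense in $V\cap\fg_1$, because the weights there are linearly independent. An invariant vanishing on $e+\cS_k$ therefore vanishes on $V\cap(\fg_1\oplus\fb)$. Apply Lemma \ref{basic}(c) and (b).
\end{proof}

For five groups, sections also exist when the kernel is non-zero.

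\begin{lemma}\label{small}
Let $p=2$ and let $G$ have type $G_2$, $B_3$, $B_4$, $D_4$ or $F_4$. If $\theta$ is N-regular of order 1 or 3, there is a KW-section.
\end{lemma}

\begin{proof}
Let $D$ be the list of degrees of $W$, with 6 replaced by 3. We first find $W$-invariants on $\ft$ of degrees $D$ whose only common zero is $0$. For $G_2$ and $B_3$, the group $W$ acts on $\ft$ through the Weyl group of the subgroup $\SL_3$ or $\Spin(6)=\SL_4$. We take the coefficients of the characteristic polynomial.

In the other cases $\ft$ is the Cartan subalgebra of $\Spin(8)$. Let $c_2,c_3$ be the elementary symmetric functions in the weights $\varepsilon_1,\ldots,\varepsilon_4$. Let $P_1=\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4$, $P_2$, $P_3$ be the Pfaffians of the three 8-dimensional modules. They have sum zero and are permuted by $W(F_4)$. This group fixes $c_2$, which is the reduction of the invariant quadratic form. It also fixes $c_3$, which is the image of $c_2$ under the derivation squaring all $\F_2$-rational linear forms. Take $c_2,c_3$ together with
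$$P_1,\,P_2\ \ (D_4),\qquad P_1,\,P_2P_3\ \ (B_4),\qquad P_1^2+P_2P_3,\,P_1P_2P_3\ \ (F_4).$$
The zero set of $c_2,c_3,P_1$ is the line $\varepsilon_1=\cdots=\varepsilon_4=0$, and $P_2=P_3\neq0$ on it away from the origin. So these invariants have the required property.

No root is divisible by 2 in the weight lattice, so $k[\fg]^G=k[\ft]^W$ \cite[Thm.~9.1]{tot}. Our invariants thus define an invariant map $\psi$ on $\fg$ whose zero fibre is the nilpotent cone.

The nilpotent elements of $e+\fb$ form the orbit $U\cdot e$. Indeed, such an element lies in $uw\cdot\fb^+$ for some $u\in U$ and $w\in W$, where $\fb^+$ is the positive Borel subalgebra. Its translate by $u^{-1}$ lies in $(e+\fb)\cap w\cdot\fb^+$. This forces $w=1$, and the translate is $e$. Also, no non-trivial element of $U(k)$ fixes $e$, since $e$ lies in only one Borel subalgebra.

For $G_2$, $B_3$ and $D_4$, let $u(a)$ be the product of the root elements $u_\gamma(a)$ of height $-3$. Its tangent vector $y$ at $a=0$ satisfies $[y,e]=0$. By homogeneity
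$$u(a)\cdot e=e+a^2v,\qquad v\in\fg_{-5},$$
and $v\ne0$ by the previous paragraph. For $B_4$ and $F_4$, use the same curve in the Levi subgroup of type $B_3$. In every case $v\notin[e,\fg_{-6}]$:

-- for $G_2$, $B_3$ and $D_4$, we have $\fg_{-6}=0$;

-- for $B_4$, $v$ is a multiple of $f_{\varepsilon_2+\varepsilon_3}$, while $[e,\fg_{-6}]$ is spanned by $f_{\varepsilon_2+\varepsilon_3}+f_{\varepsilon_1+\varepsilon_4}$;

-- for $F_4$, $v$ is a multiple of $f_{1220}$, while $[e,\fg_{-6}]$ is spanned by $f_{1121}$ and $f_{0122}$.

\noindent Here $f_\gamma$ is the root vector for $-\gamma$.

By Lemma \ref{kernel}, $y$ spans the kernel of $\ad e$ on $\fu$. So there is a graded $\sigma$-stable subspace $S$ with $\fb=[e,\fu]\oplus kv\oplus S$, and its weights are $D$. Identify $U$ with $\fu$ using the root subgroups, and let $U_1$ correspond to a graded complement of $ky$. By (C), we have $U=U_1\cdot u(k)$ and $U_1\times(e+kv+S)\cong e+\fb$. Hence $U\cdot e=U_1\cdot(e+kv)$ meets $e+S$ only in $e$. So $\psi|_{e+S}$ is finite, and by (C) it is an isomorphism.

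Finally, $y\in\fh$ and $v\in V$. Thus $[e,\fu\cap\fh]$ has codimension $r+1$ in $V\cap\fb$, and $\dim S\cap V=r$. Lemma \ref{basic}(a) applies to $e+(S\cap V)$.
\end{proof}

\section{Construction of sections in bad characteristic}

Again $G$ is almost simple and simply-connected. Let $M$ be a connected reductive subgroup containing a maximal torus $T$. Projection along the root spaces defines an $M$-invariant linear map
\begin{equation}\label{ab}
\fm\longrightarrow\ft\Big/\sum_{\alpha\in\Phi(M,T)}kh_\alpha,
\end{equation}
which kills nilpotent elements.

\begin{lemma}\label{square}
Let $p=2$ and let $m$ be odd. Let $\fc\subset V$ be a Cartan subspace and $T$ a $\theta$-stable maximal torus of $M=Z_G(\fc)^\circ$. Suppose (\ref{ab}) is injective on $\fc$. Then an invariant whose restriction to $\fc$ is a square is the square of an invariant.
\end{lemma}

\begin{proof}
The hypothesis shows that $y\mapsto y_s$ is a linear map $\fm(1)\to\fc$. Since $F(y)=F(y_s)$, the given invariant $F$ is a square on $\fm(1)$. The map $H\times\fm(1)\to V$ is dominant and separable, so $dF=0$. Thus $F$ is a square, and its square root is invariant.
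\end{proof}

\begin{prop}\label{inner}
An inner grading which is not obstructed has a KW-section.
\end{prop}

\begin{proof}
We may assume $p>0$ and $r>0$. Take $L\supset T$ as in Lemma \ref{known}(c). By Lemma \ref{levi}, $V$ and $\fl(1)$ have the same invariants over $R$. If $m$ divides none of the numbers $d$ of Lemma \ref{kernel} for $L$, apply Prop.~\ref{nreg}. Otherwise, as $\theta$ is not obstructed, $p=2$ and $m$ is odd. Apart from the cases covered by Lemma \ref{small}, there are two possibilities:

(i) $m\ge3$ and $L$ has a factor of type $B_n$ or $D_n$, with $m$ dividing one of its numbers $d$;

(ii) $(L',m)$ is $(E_7,5)$, $(E_7,9)$, $(E_8,9)$ or $(E_8,15)$.

Choose a Cartan subspace $\fc$ of $\fl(1)$ over $k$. By Lemma \ref{tame} it is also one for $V$. Choose a $\theta$-stable maximal torus $T$ of $Z_L(\fc)^\circ$. Then $\theta$ acts on $T$ by some $w\in W(L)$, and $\fc=\ft(1)$. We check the hypothesis of Lemma \ref{square}.

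Suppose $G$ is a spin group or has type $F_4$. Then $w$ is a product of positive cycles in the usual coordinates. Let $\Lambda$ be the sum of the lattices $A_{m-1}$ attached to its $m$-cycles, so that $\fc\subset\Lambda\otimes k$. On each summand a root restricts to $0$, $\pm\varepsilon_i$ or $\pm\varepsilon_i\pm\varepsilon_j$. So a root vanishing on $\fc$ is orthogonal to $\Lambda$. As $\Lambda$ has odd discriminant, the hypothesis holds.

Suppose $G$ has type $E$ and $m\in\{3,5,9\}$. Then $-1$ is a power of 2 modulo $m$. Applying Frobenius, we see that a root $\alpha$ vanishing on $\ft(1)$ vanishes on $\ft(-1)$. So $h_\alpha$ is orthogonal to $\ft(-1)$ for the invariant bilinear form. The radical of this form lies in $\ft(0)$, so the form pairs $\ft(1)$ and $\ft(-1)$ perfectly. The hypothesis follows. If $m=15$, no root vanishes on $\fc$, by Lemma \ref{lattice}.

In case (ii) we have $r=1$, and $A$ has a generator of degree $2m$. Its reduction is a square by Lemma \ref{square}. So there is an invariant of odd degree $m$, and Cor.~\ref{rankone} applies.

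In case (i) the factor contributes $s=\lfloor n/m\rfloor$ to the rank, by Lemma \ref{known}(b). The other factors have type $A$. Replace the factor by its Levi subgroup of type $A_{sm-1}$. The resulting N-regular grading has rank $r$. It has a section $\fv$ of companion matrices, on which the coefficients of the characteristic polynomials of degree divisible by $m$ are coordinates. The coordinates from the original type $A$ factors come from $A$.

For $1\le j\le s$, let $F_j\in A$ be the coefficient of degree $2jm$ in the characteristic polynomial of the natural orthogonal module. Modulo $\varpi$ it is a square on $\fc$, so it equals $f_j^2$ with $f_j\in k[V]^H$. On $\mathfrak{sl}_{sm}$, $f_j$ is the coefficient of degree $jm$. Hence $k[V]^H\to k[\fv]$ is onto, and Lemma \ref{basic}(a) applies.
\end{proof}

\begin{prop}\label{outer}
An outer grading which is not obstructed has a KW-section.
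\end{prop}

\begin{proof}
The order of $\sigma$ is prime to $p$. By Prop.~\ref{good}, only $D_4^{(3)}$ with $p=2$ and $E_6^{(2)}$ with $p=3$ remain. Assume $r>0$, so that the Kac diagram has entries 0 and 1 \cite[\S3]{L2}.

Suppose first that, over $K$, the reductive group $Z_H(\fc)^\circ$ is not a torus. Choose a Borel subgroup and a maximal torus in it, and let $\nu$ be the sum of its positive coroots. Every element of $W_\fc$ has a representative normalizing this pair, and so centralizing $\nu$. Thus Lemma \ref{levi} applies to the proper Levi subgroup $L=Z_G(\nu)$. The prime $p$ is good for $L$, so Prop.~\ref{good} gives a section. Note that this case occurs whenever $\dim H-\dim V+1$ exceeds the rank of $H$, since $\dim Z_H(\fc)\ge\dim H-\dim V+r$.

\emph{Type $D_4^{(3)}$.} By \cite[Table 3]{L2} there are five gradings of positive rank. Three are N-regular, of orders 12, 6 and 3, and are covered by Prop.~\ref{nreg} and Lemma \ref{small}. For the diagrams $100$ and $010$, the pair $(\dim H,\dim V)$ is $(14,7)$ and $(6,4)$, so the previous paragraph applies.

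\emph{Type $E_6^{(2)}$.} Over $K$, $\theta$ acts on a Cartan subalgebra containing $\fc$ by an element $w$ of $-W$. We use Springer's theory \cite{sprreg}. The eigenvalues of elements of $\pm W$ have order at most 6, or 8, 9, 10, 12 or 18. Eigenvectors for the orders 12 and 18 are regular, and a two-dimensional eigenspace for the order 4 contains regular vectors. Regular elements of $-W$ of order 4, 12 or 18 are elliptic.

So if $m=12$ or $18$, then $\theta$ is N-regular by Lemma \ref{known}(d). These gradings and the N-regular grading of order 6 are covered by Prop.~\ref{nreg}. If $m=4$, then $\fc$ has no regular element, as $\theta$ is not obstructed.

Hence for $m=4,8,10$ we have $r=1$. In these cases $3\nmid|W_\fc|$. Otherwise an element of $\pm W$ would act on $\fc$ by a scalar of order 12, 24 or 30 respectively, which we have just excluded. So Cor.~\ref{rankone} applies.

The remaining diagrams are those of order 2 or 6 which are not N-regular:
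$$10000,\quad00100,\quad11000,\quad00011,\quad01001.$$
For the first four, $(\dim H,\dim V)$ is $(52,26)$, $(16,9)$, $(22,9)$, $(16,11)$, and $H$ has rank 4. For the last, $\SL_2\times\Sp_4$ acts on $V=(K^2\otimes K^4)\oplus K^5$. A general vector of the first summand has stabilizer $\Spin(4)$, so a general vector of $V$ is fixed by a subgroup $\Spin(3)$. This subgroup also fixes the semisimple part of the vector. In all five cases $Z_H(\fc)^\circ$ is not a torus.
\end{proof}

\section{Gradings without a section}

For a reductive group $M$, let $h(M)$ be the largest Coxeter number of a simple factor, with $h(M)=1$ for a torus.

\begin{lemma}\label{obstruction}
Suppose $p\nmid m$ and $V$ has a KW-section. Let $x\in V$ be semisimple, $M=Z_G(x)^\circ$ and $B=k[\fm(1)]^{M(0)}$. Then $Z_H(x)$ acts trivially on $B$, and $B$ is generated by homogeneous elements of degree at most $h(M)$.
\end{lemma}

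\begin{proof}
Let $y$ be the point of the section over $\pi(x)$. By Lemma \ref{tame}, after conjugating the section we have $y=x+n$ with $n\in\fm(1)$ nilpotent. The map $H\times\fm(1)\to V$ is smooth at $(1,y)$. So the formal germ of the section at $y$ lifts to a formal section of $\pi|_{\fm(1)}$ through $y$.

Let $\widehat{\mathcal O}$ be the completed local ring of $V\quot H$ at $\pi(x)$. Let $\widehat B$ be that of $\Spec B$ at the common image of $x$ and $y$. We obtain maps $\widehat{\mathcal O}\to\widehat B\to\widehat{\mathcal O}$ whose composite is the identity. The ring $\widehat B$ is a domain because $B$ is normal. It has dimension $r$ because $\fm(1)$ contains a Cartan subspace of $V$. So both maps are isomorphisms, and $Z_H(x)$ acts trivially on $B$.

It follows also that $\Spec B$ is smooth at the image of $y$, and that $\fm(1)\to\Spec B$ is smooth at $y$. Translation by $x$ commutes with $M(0)$. Hence $B$ is a polynomial ring whose homogeneous generators $f$ satisfy $df_n\ne0$.

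Since $n$ is unstable, it has positive weights for a cocharacter of $M(0)$, which we may take to be regular in $M$. The corresponding positive system is $\theta$-stable, so its $2\rho^\vee$ is a cocharacter of $M(0)$. Thus every monomial of $f$ has total height zero. A monomial contributing to $df_n$ has $\deg f-1$ factors of height at least 1, and one factor of height at least $1-h(M)$. Therefore $\deg f\le h(M)$.
\end{proof}

\begin{prop}\label{no}
An obstructed grading has no KW-section.
\end{prop}

\begin{proof}
Note that $p\nmid m$. Suppose there is a section.

\emph{The first column of Table 1.} Groups of type $E$ also fall under the second column, so let $G=\Spin(n)$ with $n\ge10$ and rank $\ell$. Let $z_0\in\ft$ be the non-zero reduction of the cocharacter $2\varepsilon_1^*$. The sign change on a set $I$ of coordinates acts on $\ft$ by
$$x\mapsto x+\Big(\sum_{i\in I}\varepsilon_i(x)\Big)z_0 .$$
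These maps form a group of order $N=2^{\ell-1}$, except in type $D_\ell$ with $\ell$ even, where $N=2^{\ell-2}$. In all cases $N>h(G)$.

Let $f$ be a homogeneous invariant with $f(z_0)\ne0$. For general $x$, the polynomial $s\mapsto f(x+sz_0)$ has degree $\deg f$ and is invariant under $N$ translations. So $N$ divides $\deg f$. All invariants of positive degree at most $h(G)$ therefore vanish at the non-zero semisimple element $z_0$. This contradicts Lemma \ref{obstruction} at the point $0$.

\emph{Choice of torus in the other columns.} Let $z$ be a Coxeter element of $W(L')$, except in the third column, where we take a regular element of order 20. Let $n$ be its order and $\dot z$ a representative over $\Z$. If $\theta|_{L'}$ is inner, put $w=z^{n/m}$ and consider conjugation by $\dot z^{n/m}$. Otherwise $L'$ has type $E_6$ and $m=2$ or $4$. In that case put $w=-1$ or $-z^3$ respectively, and take any lift of $w$ over $R$.

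By Lemma \ref{known}(d), this automorphism is N-regular of order $m$ over $K$. Since $m$ is invertible in $R$, actions of $\mu_m$ are rigid, so its reduction has the same Kac diagram. We may therefore assume that $\theta$ stabilizes a maximal torus $T$ of $L$ and acts on $T\cap L'$ by $w$.

The group $(L')^\theta$ is connected, so it lies in $H$. In the inner case it contains $\dot z$. If $w$ is elliptic, it contains a representative of every element of $W(L')$ commuting with $w$, because $t\mapsto t^{-1}\theta(t)$ is onto $T\cap L'$. For $m=1$ it contains representatives of all of $W(L')$.

\emph{The last four columns.} Let $\Lambda$ be the coroot lattice of $L'$ in types $F_4$ and $E_8$, and the $(-1)$-eigenlattice of $z^6$ in type $E_6$. Then $\Lambda$ is $D_4$ or $E_8$, and $(\Lambda,n,p)$ occurs in Lemma \ref{lattice}. The number $d$ of Table 1 is the prime-to-$p$ part of $n$.

As $\Lambda$ is an invertible $\Z[z]$-module, each generalized eigenspace of $z$ in $\Lambda\otimes k$ is a single Jordan block, of size at least 2. On $\Lambda$, $w$ is a power of $z$ of order $m$. So one such block $E$ lies in $\ft(1)$. Let $x\in E$ be an eigenvector. Then $z^d$ fixes $x$, acts non-trivially on $E$, and has a representative in $H$.

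By Lemma \ref{lattice}, every root of $G$ vanishing at $x$ is orthogonal to $\Lambda$. The discriminant of $\Lambda$ is prime to $p$, so the map (\ref{ab}) for $M=Z_G(x)^\circ$ is injective on $E$. Hence $z^d$ acts non-trivially on the linear invariants of $\fm(1)$. This contradicts Lemma \ref{obstruction}.

\emph{The second column.} Let $\Lambda$ be the coroot lattice of $L'$, of type $E_6$. The elliptic element $z^4$ of order 3 makes $\Lambda/2\Lambda$ a three-dimensional Hermitian space over $\F_4$. Its centralizer in $W(E_6)={\rm O}_6^-(2)$ is the full unitary group. One of its two eigenspaces $E\subset\Lambda\otimes k$ lies in $\ft(1)$.

Choose coordinates on $E$ in which the Hermitian form is $X^2Z+XZ^2+Y^3$, and put $x=(1,0,0)$. The transformations
$$(X,Y,Z)\mapsto(X+a^2Y+bZ,\;Y+aZ,\;Z),\qquad a,b\in\F_4,\quad b^2+b=a^3,$$
form a group $\Gamma$ of order 8 with representatives in $Z_H(x)$. It acts freely on the complement of $[x]$ in the smooth cubic curve $C$ defined by the form. If a homogeneous $\Gamma$-invariant $f$ has $f(x)\ne0$, it cuts out on $C$ a sum of free orbits, of degree $3\deg f$. So $8$ divides $\deg f$.

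Embed the root system of $G$ in $E_8$. The roots vanishing at $x$ are those orthogonal modulo 2 to a totally singular plane. In $E_8$ these form a subsystem of type $D_4\times D_4$, so $h(Z_G(x)^\circ)\le6$. By Lemma \ref{obstruction}, $B$ is generated by $\Gamma$-invariants of degree at most 6, and all of these vanish at $x$. This is impossible, since $x$ is non-zero and semisimple.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be almost simple and simply-connected over an algebraically closed field of any characteristic, and let $\theta$ be a grading of any order. Then $V$ has a KW-section if and only if $\theta$ is not obstructed.
\end{theorem}

\begin{proof}
Combine Propositions \ref{good}, \ref{inner}, \ref{outer} and \ref{no}.
\end{proof}

\begin{rk}
(a) If $\theta$ is inner and $m>1$, then $V$ is a sum of root spaces. So in this case the theorem holds for every isogeny type.

(b) Whenever the section is integral, $A$ is a polynomial ring over $R$ and $k[V]^H=A/\varpi A$. The degrees of the invariants are then those of $W_\fc$. This applies to every inner grading with $p\mid m$. It fails in Lemma \ref{small}, where the degree 6 is replaced by 3.
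\end{rk}

\end{document}
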